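\documentclass[aps,twocolumn,pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Decay Thresholds for Multi-Site Solitons in Lattices with Non-Nearest-Neighbor Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the decay of the coupling $k_r$ with the distance $r$ controls the solitons of the discrete nonlinear Schr\"odinger chain near the anti-continuum limit, for any number $N$ of excited sites. If $\sum_{r\ge2}r^2|k_r|\le k_1$, all solitons on adjacent sites are real and obey the nearest-neighbor instability count. The constant is optimal. Conversely, an arbitrarily weak positive decreasing tail with finite first and infinite second moment creates solitons with nontrivial phases. Stability has a different threshold, the Coulomb law. For $k_r=r^{-s}$ with $s>1$, the anti-phase state is the only stable real soliton on any finite set of sites. For $s<1$ and odd $N\ge3$, stable solitons exist and none of them is real. In the dipolar chain, solitons with nontrivial phases exist on all sufficiently long blocks of sites, and all of them are unstable. We also find the exact next-nearest-neighbor threshold for every $N$.
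\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation is a basic model of localization in periodic media \cite{book}. It describes light in waveguide arrays \cite{optics} and condensates in deep optical lattices \cite{bec}. In both settings interactions can reach past the nearest neighbors (NN). Zigzag arrays have a tunable next-nearest-neighbor (NNN) coupling \cite{zigzag}, while dipolar forces decay only as the inverse cube of the distance \cite{dipolar}.

For the NN chain, the picture near the anti-continuum (AC) limit \cite{ma} is complete. Every soliton is real up to a global phase, each in-phase pair of consecutive excited sites contributes one unstable eigenvalue, and only the anti-phase state is stable \cite{pkf}. Kevrekidis \cite{kev}, building on \cite{kks}, derived the leading-order persistence and stability conditions for a general kernel. His three- and seven-site examples showed that longer couplings allow stable {\it phase-shift} solitons, whose relative phases are not all $0$ or $\pi$. He asked which phase distributions go with which decay of the kernel, and whether stability can be classified in the same terms.

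Later studies followed the bifurcations of three- and four-site states in DNLS \cite{chong} and Klein-Gordon \cite{kouk} chains, and treated stability for up to three neighbors \cite{rapti}. Penati {\it et al.} proved that certain degenerate four-site solutions of the leading-order conditions do not persist \cite{pen1,pen2}, and normal forms for degenerate cases were developed in \cite{danesi}. For kernels of general range, fundamental on-site and off-site solitons were constructed in \cite{choi,rothos}. We are not aware of a classification valid for arbitrarily many excited sites and infinite range.

Our aim is to give one, for broad classes of kernels and with sharp thresholds. We show that the existence of phase shifts is tied to the {\it second moment} of the kernel (Theorems 1 and 2). The stability of real states is instead decided by comparison with the {\it Coulomb law} $1/r$ (Theorem 3). Phase shifts can thus exist without ever being stable, and this happens for the dipolar kernel (Theorem 4). In view of \cite{pen1,pen2}, all results are proved for solutions of the full lattice equation, without assuming that the phase-shift states are nondegenerate.

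Section II contains the general results and their proofs. Section III applies them to specific kernels, and Section IV gives a summary and the questions that remain.

\section{Analytical Considerations}

We consider the model of \cite{kev},
\begin{equation}
i\dot u_n-u_n+|u_n|^2u_n=-\ve\sum_m k_{nm}u_m .
\label{dnls}
\end{equation}
Here $K=(k_{nm})$ is real, symmetric and bounded on $\ell^2$, with zero diagonal. Fix a set $S$ of $N\ge2$ sites. At $\ve=0$ the states with $u_n=e^{i\theta_n}$ on $S$ and $u_n=0$ elsewhere form a torus.

A {\it soliton on $S$} is a stationary solution in a fixed small $\ell^2$ neighborhood of this torus, counted up to a global phase. It is {\it real} if all relative phases on $S$ are $0$ or $\pi$, and a {\it phase-shift} soliton otherwise. It is {\it stable} if the spectrum of its linearization is purely imaginary. All statements about solitons refer to $0<\ve<\ve_0$, where $\ve_0$ depends on $S$ and $K$.

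The leading-order theory of \cite{kev} involves the function
\begin{equation}
F(\theta)=\sum_{n<m}k_{nm}\cos(\theta_m-\theta_n),
\end{equation}
with sums over $S$, and its Hessian $M(\theta)$,
\begin{equation}
\xi^TM\xi=-\sum_{n<m}k_{nm}\cos(\theta_m-\theta_n)(\xi_m-\xi_n)^2 .
\label{hess}
\end{equation}
We call $M$ nondegenerate if only constant vectors lie in its kernel.

\medskip
\noindent{\bf Reduction to the phases.} Parts (a) and (c) below are the usual Lyapunov-Schmidt theory \cite{pkf,kks,kev}. Part (b) allows us to dispense with nondegeneracy.

\begin{proposition}
(a) Solitons on $S$ correspond to the critical points of a smooth function $W_\ve(\theta)$, with $W_\ve=F+O(\ve)$ in $C^2$. Every real configuration is a critical point.

(b) Every local minimizer of $W_\ve$, degenerate or not, gives a stable soliton. Hence $S$ carries at least one.

(c) Let critical points of $W_\ve$ tend to $\theta$ along a sequence $\ve\to0$. If $M(\theta)$ has a negative eigenvalue, the solitons are eventually unstable. If $M(\theta)$ is nondegenerate, the number of eigenvalues with ${\rm Re}\,\lambda>0$ eventually equals the number of negative eigenvalues of $M(\theta)$.
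\end{proposition}

\pf Stationary states are the critical points of
\[
E=\sum_n\left(|u_n|^2-\tfrac12|u_n|^4\right)-\ve\langle u,Ku\rangle .
\]
Write $u_n=R_ne^{i\theta_n}$ on $S$. At $\ve=0$ the Hessian of $E$ is $-4$ in the $R_n$ and $2$ in the field outside $S$. The implicit function theorem eliminates these variables, uniformly in $\theta$, and leaves $E=N/2-2\ve W_\ve(\theta)$. By uniqueness, $W_\ve$ is invariant under global rotations and under $\theta\to-\theta$. This gives (a).

Write perturbations as $e^{i\theta_n}(p_n+iq_n)$ on $S$ and $p_n+iq_n$ elsewhere. The linearization is $JL$, where $J(p,q)=(q,-p)$ and $L$ is half the Hessian of $E$. Up to $O(\ve)$ in norm, $L$ equals $-2$ on $p|_S$, $0$ on $q|_S$, and $1$ outside $S$. So the spectrum consists of $2N$ eigenvalues near $0$ and a part near $\pm i$.

The spectral subspace of the part near $\pm i$ is $O(\ve)$-close to the space of fields vanishing on $S$. On it $\langle\cdot,L\cdot\rangle$ is therefore an equivalent inner product, for which $JL$ is skew-adjoint. This part of the spectrum is imaginary.

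For $|\lambda|\le3/4$, eliminate all components but $y=q|_S$ from the eigenvalue equation $(L+\lambda J)(p,q)=0$. The result is $D(\lambda)y=0$, where the Schur complement $D$ is analytic, satisfies $D(\lambda)^T=D(-\lambda)$, and is Hermitian for imaginary $\lambda$. For $|\lambda|\le1/2$,
\begin{align}
D(\lambda)&=D(0)-\tfrac12\lambda^2+O(\ve|\lambda|),\label{pencil}\\
D(0)&=-\ve R^{-1}W_\ve''R^{-1},\qquad R={\rm diag}(R_n).\nonumber
\end{align}
The second formula is exact, because at $\lambda=0$ this elimination is the linearization of the one in (a), with $q_n=R_n\,\delta\theta_n$.

We claim that if $D(\lambda)y=0$, $|y|=1$ and $y^*D(0)y\le0$, then $\lambda$ is imaginary. The function $f(\omega)=y^*D(i\omega)y$ equals $\omega^2/2+O(\ve)$, so by Rouch\'e's theorem it has exactly two zeros in $|\omega|<1/2$. It is real on the real axis, with $f(0)\le0<f(\pm1/2)$. Both zeros are thus real, and $-i\lambda$ is one of them. This proves the claim, and (b) follows.

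By (\ref{pencil}), $\ve^{-1}D(\sqrt\ve z)\to-M(\theta)-z^2/2$ locally uniformly. The $2N$ small eigenvalues, which are the zeros of $\det D$, are therefore
\[
\lambda=\pm\sqrt{-2\ve\mu}+o(\sqrt\ve),
\]
where $\mu$ runs over the eigenvalues of $M(\theta)$. Each $\mu<0$ gives one unstable eigenvalue. For $\mu>0$, Eq.~(\ref{pencil}) gives $y^*D(0)y=-\ve\mu+o(\ve)<0$, so $\lambda$ is exactly imaginary. If $\mu=0$ is simple, its pair stays at $\lambda=0$, by phase invariance and the evenness of $\det D$. \epf

We label real configurations by their signs $\sigma_n=\pm1$. Setting $\xi_n+i\xi'_n=\sigma_ne^{i\theta_n}$ in (\ref{hess}) gives, for any $\theta$,
\begin{equation}
2\left[F(\theta)-F(\sigma)\right]=\xi^TM(\sigma)\xi+\xi'^TM(\sigma)\xi' .
\label{cert}
\end{equation}
Hence $M(\sigma)\ge0$ forces $\sigma$ to be a global minimizer of $F$, a certificate familiar from phase synchronization \cite{bbs}. By Proposition 1(c), {\it a real soliton is unstable unless its phases minimize $F$ globally.}

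From now on the lattice is a chain and $k_{nm}=k_{|n-m|}$. We normalize $k_1=1$. Only distances up to the diameter of $S$ enter $F$, so a non-summable kernel is understood on a finite lattice, or cut off beyond that diameter.

\medskip
\noindent{\bf Absence of phase shifts.} Let $S=\{1,\dots,N\}$. Bond $j$ joins the sites $j$ and $j+1$, and we put $\phi_j=\theta_{j+1}-\theta_j$ and $\eta_j=\xi_{j+1}-\xi_j$. Let $\nu(\sigma)$ be the number of in-phase bonds of $\sigma$. The derivative
\begin{equation}
-\frac{\partial F}{\partial\phi_j}=\sum_{n\le j<m}k_{m-n}\sin(\theta_m-\theta_n)
\label{current}
\end{equation}
is the current through bond $j$, whose vanishing was also exploited in \cite{pen1}. Define a symmetric matrix $P$, with nonnegative entries, by
\begin{equation}
\eta^TP\eta=\sum_{m-n\ge2}|k_{m-n}|\,(\eta_n+\dots+\eta_{m-1})^2 .
\label{P}
\end{equation}
Let $\rho_N$ be its largest eigenvalue, and let $T=\sum_{r\ge2}r|k_r|$.

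\begin{theorem}
Let $S=\{1,\dots,N\}$.

(a) If $\rho_N<1$, there are exactly $2^{N-1}$ solitons on $S$. All are real, and the one with signs $\sigma$ has exactly $\nu(\sigma)$ eigenvalues with ${\rm Re}\,\lambda>0$. This holds for every $N$ if
\begin{equation}
\sum_{r\ge2}r^2|k_r|\le1 .
\label{moment}
\end{equation}

(b) If $\rho_N>1$, $T<1$ and $(-1)^rk_r\ge0$ for $r\ge2$, there is a stable phase-shift soliton on $S$.
\end{theorem}

\pf (a) At a critical point of $F$ put $y_j=|\sin\phi_j|$. Since $|\sin(\theta_m-\theta_n)|\le y_n+\dots+y_{m-1}$, the vanishing of (\ref{current}) gives $y\le Py$ componentwise. Then $|y|^2\le\rho_N|y|^2$, so $y=0$.

At a real point, (\ref{hess}) differs from $-\sum_j\sigma_j\sigma_{j+1}\eta_j^2$ by at most $\rho_N|\eta|^2$. Thus $M(\sigma)$ is nondegenerate, with $\nu(\sigma)$ negative eigenvalues. The $C^2$-close function $W_\ve$ then also has exactly $2^{N-1}$ critical points, and Proposition 1 applies.

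Each bond is spanned by at most $r$ pairs at distance $r$. The Cauchy-Schwarz inequality in (\ref{P}) therefore gives $\rho_N\le\sum_{r\ge2}r^2|k_r|$. If $P\ne0$ this is strict. Equality would force $\eta$ to be constant, and also $\eta_1=0$, because only one pair of each length spans the first bond.

(b) Around a real point $\sigma$ consider the box
\[
{\cal B}_\sigma=\{\phi:\ |\phi_j-\phi_j(\sigma)|\le\pi/2\ \mbox{for all }j\}.
\]
It contains no other real point. On its two $j$th faces the NN term of (\ref{current}) is $\pm1$, while the other terms total at most $T<1$. So $W_\ve$ strictly decreases outward across the faces of in-phase bonds, and strictly increases outward across the others.

For the anti-phase state, the minimum of $W_\ve$ over the box is thus interior. It is not the center, where $\xi^TM\xi=|\eta|^2-\eta^TP\eta$ takes negative values. Proposition 1(b) concludes the proof. \epf

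\noindent{\bf Phase shifts created by a weak tail.} The second moment in (\ref{moment}) cannot be replaced by a lower one, even for positive, decreasing kernels.

\begin{theorem}
Let $k_r\ge0$ be nonincreasing, with $T<1$ and $\sum_r r^2k_r=\infty$. Then for every sufficiently large $N$ there is a phase-shift soliton on $\{1,\dots,N\}$.
\end{theorem}

\pf {\it Step 1. It suffices to find $\sigma$ such that $M(\sigma)$ has more than $\nu=\nu(\sigma)$ negative eigenvalues.} For such a $\sigma$, suppose that the center is the only critical point of $W_\ve$ in ${\cal B}_\sigma$. Adding a small generic linear function makes $W_\ve$ a Morse function on the box. Its critical points lie near the center, so all have index greater than $\nu$.

The signs on the faces found above are unchanged. The box is therefore an isolating block for the downward gradient flow, and its exit set ${\cal B}^-$ consists of $\nu$ pairs of opposite faces. By the Morse inequalities \cite{conley}, the number of critical points of index $\nu$ is at least ${\rm rank}\,H_\nu({\cal B}_\sigma,{\cal B}^-)=1$. This is a contradiction. So the box contains another critical point of $W_\ve$, which cannot be real.

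{\it Step 2. A periodic pattern.} Take $\sigma_n=-1$ if $3|n$ and $\sigma_n=1$ otherwise, so that $\nu\le N/3+1$. By (\ref{hess}), conjugation by ${\rm diag}(\sigma)$ turns $M(\sigma)$ into
\[
H=K-{\rm diag}\big(\sigma_n(K\sigma)_n\big),
\]
with $K$ restricted to $S$. We first study $H$ on all of $\mathbb Z$. Put
\[
\hat k(p)=2\sum_{r\ge1}k_r\cos rp,\quad a=\hat k(2\pi/3),\quad b=\sum_{3\nmid r}k_r .
\]
Then $\hat k(0)=a+3b$ and $a+b=2\sum_{3|r}k_r$. From $\sigma_n=\frac13-\frac43\cos\frac{2\pi n}{3}$ we get $\sigma_n(K\sigma)_n=a+b\sigma_n$. Hence $H=K-a-b+2b\Pi$, where $\Pi$ projects onto $3\mathbb Z$. On the wavenumbers $p$ and $p\pm2\pi/3$, with $|p|\le\pi/3$, it acts as
\begin{align*}
H(p)&={\rm diag}(\Delta_0,\Delta_1,\Delta_{-1})+\tfrac{2b}{3}{\bf 1}{\bf 1}^T,\\
\Delta_j&=\hat k(p+2\pi j/3)-a-b,
\end{align*}
where ${\bf 1}=(1,1,1)^T$.

{\it Step 3. Every $H(p)$ has an eigenvalue $\le-1/2$.} Consider $y\in\ell^2$ with $y_{3j}=0$ and $y_{3j+2}=-y_{3j+1}$. The NN coupling contributes $-|y|^2$ to $\langle y,Hy\rangle$. The distances divisible by $3$ contribute at most $(a+b)|y|^2$, which the diagonal cancels. At any other distance $r$, each site outside $3\mathbb Z$ has exactly one partner outside $3\mathbb Z$, so the contribution is at most $k_r|y|^2$.

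Since $\sum_{r\ge2}k_r\le T/2$, we obtain $\langle y,Hy\rangle\le-|y|^2/2$. These $y$ supply one Bloch vector for each $p$, which gives the assertion.

{\it Step 4. For small $p\ne0$, $H(p)$ has two negative eigenvalues.} We have $\det H(p)=\Delta_0\Delta_1\Delta_{-1}\,\chi(p)$, where
\[
\chi(p)=1+\tfrac{2b}{3}\left(\Delta_0^{-1}+\Delta_1^{-1}+\Delta_{-1}^{-1}\right).
\]
At $p=0$ the $\Delta_j$ are $2b,-b,-b$, and $H(0)$ has eigenvalues $-b,0,3b$. It is thus enough to show that $\chi(p)>0$.

Write $\Delta_0=2b-\Omega$ and $\Delta_{\pm1}=-b+e_\pm$. By Fatou's lemma, $\Omega=2\sum k_r(1-\cos rp)$ satisfies $\Omega/p^2\to\infty$. The finite first moment gives $e_\pm=O(p)$. Moreover,
\[
e_++e_-=-4\sum_r c_r\cos\tfrac{2\pi r}{3},\quad c_r=k_r(1-\cos rp).
\]
The partial sums of $\cos(2\pi r/3)$ lie in $[-1,0]$. Summation by parts therefore bounds $|e_++e_-|/4$ by
\begin{align*}
\sum_r|c_r-c_{r+1}|&\le p^2\sum_r\big[\tfrac12r^2(k_r-k_{r+1})\\
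&\qquad\qquad+(r+1)k_{r+1}\big],
\end{align*}
which is at most $2p^2\sum_r rk_r$. Expanding the reciprocals in $\chi$ now gives $\chi(p)\ge\Omega/(6b)-O(p^2)>0$.

{\it Step 5. Finite $N$.} By Steps 3 and 4 there are $\beta,\delta>0$ such that the number of eigenvalues of $H(p)$ below $-\delta$ has mean at least $1+\beta$ over $p$. Szeg\H{o}'s theorem states that the eigenvalues of large Hermitian block Toeplitz matrices with a continuous symbol are asymptotically distributed as those of the symbol \cite{tilli}. So the section of $H$ on $N$ consecutive sites has at least $(1+\beta)N/3-o(N)$ eigenvalues below $-\delta$.

The matrix conjugate to $M(\sigma)$ differs from this section only on the diagonal. Since $k_r$ is summable, the difference is smaller than $\delta$ except at a bounded number of sites near the ends. Thus $M(\sigma)$ has at least $(1+\beta)N/3-o(N)$ negative eigenvalues, which exceeds $\nu$ for large $N$. \epf

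\noindent{\bf Stability and the Coulomb law.} We now allow arbitrary gaps between the excited sites. Let $S=\{x_1<\dots<x_N\}$ and $r_{nm}=x_m-x_n$. The anti-phase state is $\alpha_n=(-1)^{n+1}$, and $\alpha_1+\dots+\alpha_j$ is always $0$ or $1$. Its Hessian contains terms of both signs, which the following inequality controls.

\begin{lemma}
For all real $x_1<\dots<x_N$ and all real $\xi_n$,
\begin{equation}
Q_S(\xi)=\sum_{n<m}(-1)^{m-n+1}\frac{(\xi_m-\xi_n)^2}{x_m-x_n}\ge0 .
\label{coulomb}
\end{equation}
For odd $N$, equality holds at $\xi_n=x_n$.
\end{lemma}

\pf Let $N$ be odd, so that $\sum\alpha_n=1$. Given reals $y_n$, let $B(y)$ be the sum of the $\alpha_n$ with $y_n<y$. Counting the pairs separated by each level $y$ gives
\begin{equation}
-\sum_{n<m}\alpha_n\alpha_m|y_m-y_n|=\int B(B-1)\,dy\ge0,
\label{hyper}
\end{equation}
because $B$ is an integer. This is the classical hypermetric inequality on the line \cite{deza}. For $y_n=x_n$ we have $B\in\{0,1\}$, so
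\begin{equation}
\sum_{n<m}\alpha_n\alpha_m r_{nm}=0,
\label{null}
\end{equation}
which is the stated equality case.

Now put $y_n=\xi_n-tx_n$, and let $t_0$ exceed all the slopes $|\xi_m-\xi_n|/r_{nm}$. Then
\[
\int_{-t_0}^{t_0}|y_m-y_n|\,dt=t_0^2\,r_{nm}+\frac{(\xi_m-\xi_n)^2}{r_{nm}} .
\]
Integrate (\ref{hyper}) over $t$. The $t_0^2$ terms cancel by (\ref{null}), and (\ref{coulomb}) remains. For even $N$, add a point with $\xi_{N+1}=0$ and let $x_{N+1}\to\infty$. \epf

To reach other kernels we expand convex sequences in triangular ones, as in P\'olya's criterion for characteristic functions. If $g_r$, $r\ge1$, is nonnegative, nonincreasing and convex, then summing twice gives
\begin{equation}
g_r=g_\infty+\sum_{\ell\ge2}g''_\ell\,(\ell-r)_+ ,
\label{polya}
\end{equation}
where $g''_\ell=g_{\ell-1}-2g_\ell+g_{\ell+1}\ge0$. The factor $(\ell-r)_+$ counts the intervals $I\subset\mathbb Z$ of $|I|=\ell$ sites that contain two given sites at distance $r$.

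\begin{theorem}
Let $S=\{x_1<\dots<x_N\}$ and $d_n=x_{n+1}-x_n$.

(a) If $g_r=rk_r$ is nonnegative, nonincreasing and convex, then
\begin{equation}
\xi^TM(\alpha)\xi\ge\sum_{n=1}^{N-1}\frac{g''_{d_n+1}}{d_n}(\xi_{n+1}-\xi_n)^2 .
\label{lower}
\end{equation}
If these coefficients are positive, the anti-phase soliton is stable and every other real soliton is unstable.

(b) Let $k_r$ be nonnegative, nonincreasing and convex, with $k_2>1/2$. Let $h_r=r^2k_r$, $h_0=0$, be convex, and let $N\ge3$ be odd. Then every real soliton is unstable, and a stable phase-shift soliton exists.
\end{theorem}

\pf (a) Inserting (\ref{polya}) in (\ref{hess}) gives
\[
\xi^TM(\alpha)\xi=g_\infty Q_S(\xi)+\sum_{\ell\ge2}g''_\ell\sum_{|I|=\ell}Q_{S\cap I}(\xi).
\]
Every term is nonnegative by Lemma 1. Keeping only the intervals $I=[x_n,x_{n+1}]$ yields (\ref{lower}). If the coefficients are positive, $M(\alpha)$ is nonnegative and nondegenerate, so the soliton is stable. By (\ref{cert}), $\alpha$ is then the only global minimizer of $F$, so the other real solitons are unstable.

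(b) Let $\sigma(I)$ be the sum of the $\sigma_n$ with $x_n\in I$. For any signs,
\begin{equation}
2\sum_{n<m}\sigma_n\sigma_m(\ell-r_{nm})_+=\sum_{|I|=\ell}\sigma(I)^2-N\ell .
\label{window}
\end{equation}
Since $|\alpha(I)|\le1$ and $\sigma(I)$ has the same parity as $\alpha(I)$, we have $\sigma(I)^2\ge\alpha(I)^2$, also for $I=\mathbb Z$. Applying (\ref{polya}) to $k_r$ shows that $F(\sigma)\ge F(\alpha)$ for all real $\sigma$. This is a form of the known ordering of chains with convex repulsion \cite{hubbard}.

Next, write $h_r=r+\sum_{\ell\ge1}h''_\ell(r-\ell)_+$ and $(r-\ell)_+=r-\ell+(\ell-r)_+$. We have $2\sum_{n<m}\alpha_n\alpha_m=1-N$ and $\sum_{|I|=\ell}\alpha(I)=\ell$. With (\ref{null}) and (\ref{window}), these give
\[
2\sum_{n<m}\alpha_n\alpha_m(r_{nm}-\ell)_+=\sum_{|I|=\ell}\alpha(I)\big(\alpha(I)-1\big).
\]
The right side is nonnegative, and equals $N-1$ for $\ell=1$. Since $h''_1=4k_2-2$, the uniform twist $\xi_n=x_n$ satisfies
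\begin{align*}
\xi^TM(\alpha)\xi&=-\sum_{n<m}\alpha_n\alpha_mh_{r_{nm}}\\
&\le-(2k_2-1)(N-1)<0 .
\end{align*}
So $\alpha$ does not minimize $F$, and hence no real configuration does. All real solitons are unstable, and the stable soliton of Proposition 1(b) has a phase shift. \epf

Theorem 3(a) leaves room for stable phase-shift states at local minima of $F$. On adjacent sites we can exclude these for kernels up to and including the dipolar one, although (\ref{moment}) then fails.

\begin{theorem}
Let $k_r$ be nonincreasing and convex, with $k_1=1$ and $0\le k_r\le r^{-3}$. For every $N$, the anti-phase state is the only stable soliton on $\{1,\dots,N\}$.
\end{theorem}

\pf Put $\tilde k_r=(-1)^{r+1}k_r$. Then $\xi^TM(\alpha)\xi=\eta^TA\eta$, where $A$ is symmetric and
\[
A_{ll'}=\sum_{n\le l,\ m>l'}\tilde k_{m-n}\qquad(l\le l').
\]
With $r=l'-l+1$, this entry is $(-1)^{r+1}\sum_{i=0}^{l-1}(-1)^is_i$, where $s_i=\sum_{j=0}^{N-l'-1}(-1)^jk_{r+i+j}$. Monotonicity gives $k_{r+i}-k_{r+i+1}\le s_i\le k_{r+i}$, and convexity makes $s_i$ nonincreasing. The alternating sum thus lies between $s_0-s_1\ge0$ and $s_0$, so
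\[
|A_{ll'}|\le k_{l'-l+1},\qquad A_{ll}\ge1-2k_2\ge3/4 .
\]
From the values of $\zeta(2)$ and $\zeta(3)$ we also have $T<0.645$ and
\[
2\sum_{r\ge2}k_r<0.405,\qquad\sum_{r\ge3}(r-2)k_r<0.241 .
\]
So $A$ is strictly diagonally dominant and positive definite. The anti-phase soliton is therefore stable, and it is the only soliton with phases in a fixed neighborhood of $\alpha$. By Proposition 1(c) and compactness, it remains to show that a critical point of $F$ with $M\ge0$ equals $\alpha$.

At such a point put $w_n=\alpha_ne^{i\theta_n}$ and $\bar w_jw_{j+1}=e^{i\psi_j}$, with $|\psi_j|\le\pi$. Let
\[
Z_j=\sum_{n\le j<m}\tilde k_{m-n}\bar w_nw_m .
\]
Rotating all sites $m>j$ by an angle $t$ turns $F$ into ${\rm const}-{\rm Re}(e^{it}Z_j)$. Hence $Z_j$ is real and nonnegative. As $|Z_j-e^{i\psi_j}|\le T$, it follows that $|\psi_j|<\pi/2$ and $|\sin\psi_j|<0.645$. The increments $v_l=w_{l+1}-w_l$ then satisfy $\delta=\max_l|v_l|<0.687$.

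Choose $j$ with $|v_j|=\delta$, so that $|\sin\psi_j|=\delta\sqrt{1-\delta^2/4}\ge0.939\,\delta$. Expressing $w_n-w_j$ and $w_m-w_{j+1}$ through increments gives
\begin{align*}
Z_j={}&A_{jj}e^{i\psi_j}+\sum_{l'>j}A_{jl'}\bar w_jv_{l'}-\sum_{l<j}A_{lj}\bar v_lw_{j+1}\\
&-\sum_{l<j<l'}A_{ll'}\bar v_lv_{l'} .
\end{align*}
At most $r-2$ terms of the last sum have $l'-l+1=r$. Therefore
\[
0=|{\rm Im}\,Z_j|\ge\delta\,(0.704-0.405-0.241\,\delta)\ge0.13\,\delta .
\]
Thus $\delta=0$, which is the anti-phase state. \epf

\section{Results for Specific Kernels}

We begin with the zigzag array, $k_2=\kappa$ and $k_r=0$ for $r>2$, with $N\ge3$ adjacent excited sites. Here $\eta^TP\eta=|\kappa|\sum_j(\eta_j+\eta_{j+1})^2$. After the change $\eta_j\to(-1)^j\eta_j$, this is $|\kappa|$ times the Laplacian form of a path with $N-1$ vertices. So $\rho_N=|\kappa|/\kappa_N$, with
\begin{equation}
\kappa_N=\frac{1}{4\cos^2\frac{\pi}{2(N-1)}} .
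\label{kN}
\end{equation}
By Theorem 1, {\it for $|\kappa|<\kappa_N$ there is no phase-shift soliton.} We now show that {\it for $\kappa_N<\kappa<1$ every real soliton is unstable, so that a stable phase-shift soliton exists.}

The anti-phase state is unstable because $\rho_N>1$. For any other real state put $\tau_j=\sigma_j\sigma_{j+1}$, so that
\[
-\xi^TM\xi=\sum_j\tau_j\eta_j^2+\kappa\sum_j\tau_j\tau_{j+1}(\eta_j+\eta_{j+1})^2 .
\]
Take $\eta_j=\tau_j$ from the first in-phase bond to the last. Take $\eta_j=-\kappa/(1+\kappa)$ on the next bond on each side, if there is one, and $\eta_j=0$ elsewhere.

In the central stretch, each maximal run of in-phase bonds contributes at least $1$. A run of $\ell$ anti-phase bonds contributes $-\ell+4\kappa(\ell-1)\ge-1$, and there is one such run fewer. Each added end bond contributes at least $-\kappa/(1+\kappa)$. The total is at least $(1-\kappa)/(1+\kappa)>0$, as required.

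Equation (\ref{kN}) recovers $\kappa_3=1/2$ of \cite{kev}. For $N=4$ it gives the window $1/3<\kappa<1$, to be compared with the phase-shift branch found in \cite{chong} between about $0.345$ and $0.894$ at finite coupling. The endpoint $\kappa=1$ cannot be included, by the four-site nonexistence result of \cite{pen2}. As $N\to\infty$, $\kappa_N$ decreases to $1/4$, the classical onset of helical order in spin chains \cite{helix}. In particular, the constant $1$ in (\ref{moment}) cannot be increased.

Our second example is the NN chain with a weak tail, $k_r=cf_r$ for $r\ge2$. Let $f_r\ge0$ be nonincreasing with $\sum rf_r<\infty$, and let $c>0$ be sufficiently small. Theorems 1 and 2 give an exact criterion: {\it some block of adjacent sites carries a phase-shift soliton if and only if $\sum r^2f_r=\infty$.} For $f_r=r^{-s}$ with $s>2$, this means $s\le3$. A dipolar tail, however weak, thus destroys the NN rule that solitons are real. By Theorem 4, the phase-shift solitons it creates on such blocks are all unstable.

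Lastly, we consider the pure power law $k_r=r^{-s}$. On an arbitrary finite set of sites, Theorem 3 gives the following.
\begin{itemize}
\item For $s>1$, $rk_r$ is decreasing and strictly convex. The anti-phase soliton is stable, and the other $2^{N-1}-1$ real ones are unstable.
\item For $s=1$ and odd $N$, $M(\alpha)$ is nonnegative and has the additional null vector $\xi_n=x_n$.
\item For $0\le s<1$ and odd $N\ge3$, stable solitons exist, and all of them have phase shifts.
\end{itemize}
The transition occurs at the same exponent $s=1$ for every odd $N\ge3$ and every placement of the sites.

On adjacent sites more can be said, using $\zeta(1.73)<2$. For $s\ge3.73$, condition (\ref{moment}) holds and all solitons are real. For $s\ge3$, the anti-phase soliton is the only stable one, real or not. For $2.73\le s\le3$, we have $T<1$, and phase-shift solitons exist for all large $N$.

\section{Conclusions}

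We have turned the leading-order conditions of \cite{kev} into criteria on the kernel that hold for any number of excited sites. The NN classification survives under the second-moment bound (\ref{moment}), and neither its constant nor its exponent can be improved. The anti-phase state remains stable for much slower decay, down to the Coulomb law. Beyond that law, stable states on an odd number $N\ge3$ of sites must have phase shifts. For NNN coupling, the onset is given by (\ref{kN}) for every $N$.

Several questions remain. For the pure power law we have not excluded stable phase-shift states when $1<s<3$. Nor have we decided the existence of phase shifts on adjacent sites for $1\le s<2.73$ or $3<s<3.73$. The marginal case $s=1$ requires the next order in $\ve$. Our stability statements are spectral, and we have not estimated $\ve_0$ or the smallest $N$ in Theorem 2. Finally, Proposition 1 holds in any dimension, whereas the theorems use the ordering of the chain. Their analogs for two-dimensional vortices would be of interest.

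\end{document}
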